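\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GC}{\ensuremath{\mathcal{GC}^2}}
\newcommand{\GCD}{\ensuremath{\mathcal{GC}^2\mathcal{D}}}
\newcommand{\GCDK}{\ensuremath{\mathcal{GC}^2\mathcal{DK}}}
\newcommand{\dexp}{\textsc{ExpTime}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\Pfd}{\mathrm{Pfd}}
\newcommand{\baf}{\bar f}
\newcommand{\bag}{\bar g}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\title[Path-functional dependencies in \GC: a short proof]{Path-Functional Dependencies in the Guarded Two-Variable Fragment with Counting: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kourtis and Pratt-Hartmann that adding a database and unary and binary path-functional dependencies to the guarded two-variable fragment with counting leaves satisfiability and finite satisfiability \dexp-complete.
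\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{path-functional dependency} declares that an object is identified by the values reached from it along specified chains of attributes. In a library catalogue, say, a volume might be identified by its barcode:
\begin{equation}
\forall x\forall y\,\big(\mathrm{barcode}(x)=\mathrm{barcode}(y)\to x=y\big).
\end{equation}
It might also be identified by its shelfmark together with the branch where its shelf stands:
\begin{equation}
\forall x\forall y\,\big(\mathrm{mark}(x)=\mathrm{mark}(y)\wedge
\mathrm{branch}(\mathrm{shelf}(x))=\mathrm{branch}(\mathrm{shelf}(y))\to x=y\big).
\end{equation}
The first dependency uses one chain and is called \emph{unary}; the second uses two and is called \emph{binary}. Such constraints go back to Weddell~\cite{Wed89}. They have been studied in combination with description logics by Toman and Weddell~\cite{TW08} and by Calvanese \emph{et al.}~\cite{CDL08}, among others.

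Our setting is \GC, the two-variable part of the guarded fragment~\cite{ABN98} extended with counting quantifiers. Some of its sentences have only infinite models, so satisfiability and finite satisfiability are different problems. The first was placed in \dexp\ by Kazakov~\cite{Kaz04}, and the second by Pratt-Hartmann~\cite{PH07}. Adding a \emph{database} of ground literals gives the logic \GCD, and adding unary and binary dependencies as well gives \GCDK.

Kourtis and Pratt-Hartmann~\cite{KPH17} (see also~\cite{Kou17}) proved that both problems for \GCDK\ are \dexp-complete. They remove short cycles from models by a lemma of~\cite{PH09}, sort the possible violations of a binary dependency into ten configurations, and exclude these using three families of unary predicates. They then rework the linear-programming argument of~\cite{PH07} to make room for the database. Our purpose is to prove the same theorem (Theorem~\ref{thm:main}) more simply. For the upper bounds we quote only Euler's theorem on closed walks and the polynomial-time solvability of linear programs. In particular, we do not assume the upper bounds for \GC.

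The argument has three steps. In Section~\ref{sec:encoding}, we record paths by \emph{binary} predicates, subject to the rule that paths compose. That rule has three variables, but in a structure without short cycles its two-variable and ground instances suffice. One induction shows this, and replaces the classification of violations. In Section~\ref{sec:models}, we cut a model into stars and glue them together again along a group. This one construction both installs the database and avoids short cycles. It also reduces \GCD\ to \GC, a step for which no natural reduction was known to the authors of~\cite{KPH17}. In Section~\ref{sec:lp}, we decide whether suitable stars exist by solving a flow problem.

Several ingredients are borrowed. Critical violations, and the plan of splitting walks at repeated elements while checking the database separately, come from~\cite{KPH17}. Bookkeeping of detours along a path is familiar from path query answering~\cite{BOS15}. Otto~\cite{Ott04} removes short cycles by taking products with groups, and a database is spliced into a model in~\cite{PH09}. Counting local configurations by linear constraints goes back to~\cite{Cal96,LST05,PH07}. Closest to our Sections~\ref{sec:models} and~\ref{sec:lp} are the matching condition of Benedikt, Lu and Tan~\cite{BLT25} for finite models and the elimination procedure of Lu and Tan~\cite{LT24} for arbitrary ones. Both treat a richer kind of counting, without databases or dependencies. Counting the letters of accepted words by flows is standard~\cite{SSMH04}, and the alternation of linear programming with connectivity tests follows Kosaraju and Sullivan~\cite{KS88}. Our contribution is the encoding of Section~\ref{sec:encoding} and the combined construction of Lemma~\ref{lem:glue}.

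\section{Preliminaries}
\label{sec:prelim}

\subsection{The logics}
The languages are those of~\cite{KPH17}. Signatures are finite and consist of constants and of unary and binary predicates. Distinct constants denote distinct elements. A \emph{guard} is an atom $r(x,y)$ or $r(y,x)$, where $r$ is a binary predicate or equality. The formulas of \GC\ are built from constant-free atoms in the variables $x,y$ by
\begin{itemize}
\item Boolean connectives;
\item the quantifiers $\forall$ and $\exists$, applied to formulas with at most one free variable;
\item guarded quantification $\exists_{\bowtie C}\,x\,(\gamma\wedge\varphi)$ or $\exists_{\bowtie C}\,y\,(\gamma\wedge\varphi)$, where $\gamma$ is a guard, $\bowtie$ is one of $\le$, $\ge$, $=$, and $C$ is written in binary.
\end{itemize}
We regard $\exists y(\gamma\wedge\varphi)$ and $\forall y(\gamma\to\varphi)$ as abbreviations of guarded quantifications. The logic \GCD\ also admits ground atoms, but no atoms that mix constants with variables.

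Some binary predicates are designated \emph{key predicates}, and must denote irreflexive total functions. For a word $\baf$ of key predicates, $\baf(a)$ is the result of applying its letters to $a$ from left to right. The binary dependency $\Pfd[\baf,\bag]$ holds if $\baf(a)=\baf(a')$ and $\bag(a)=\bag(a')$ together imply $a=a'$. The unary dependency $\Pfd[\baf]$ means $\Pfd[\baf,\baf]$, so we may take all dependencies to be binary. The logic \GCDK\ extends \GCD\ by admitting dependencies as atomic formulas. They may thus be negated or placed under quantifiers.

A \emph{complete database} $\Delta$ over a non-empty set $D$ of constants contains exactly one of $\alpha$, $\neg\alpha$ for each equality-free ground atom $\alpha$. We identify $\Delta$ with the structure on $D$ that it describes. A \emph{local} formula is a Boolean combination of atoms in the variable $x$ and formulas $\exists_{\bowtie C}\,y\,(\gamma\wedge\beta)$ with $\beta$ quantifier-free, all without constants or dependencies. A sentence is \emph{standard} if it has the form
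\[
\forall x\,\theta\ \wedge\ \Delta\ \wedge\ K,
\]
where $\Delta$ is a complete database, $K$ is a conjunction of dependencies, and $\theta$ is a local formula with the conjunct $\exists_{=1}y\,f(x,y)\wedge\neg f(x,x)$ for every key predicate $f$. These conjuncts let us treat key predicates as ordinary predicates when building models. Throughout, \emph{exponential} means bounded by $2^{p(n)}$ for a polynomial $p$.

\begin{lem}
\label{lem:standard}
Given a \GCDK-sentence $\psi$, we can list in exponential time a set of standard sentences of polynomial size such that $\psi$ is (finitely) satisfiable if and only if one of them is.
\end{lem}

\begin{proof}
The following procedure guesses polynomially many bits; we run through all guesses. Delete vacuous quantifiers, so that every unguarded quantification is a sentence. Then rewrite $\psi$ from the inside out, recording side conditions.
\begin{itemize}
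\item If the subformula $\chi$ is a ground atom, a dependency or an unguarded quantification, guess its truth-value, replace it by $\top$ or $\bot$, and record $\chi$ or $\neg\chi$ accordingly.
\item If $\chi(x)$ is a guarded quantification, replace it by $p(x)$ with $p$ new, and record $\forall x(p(x)\leftrightarrow\chi(x))$. Treat $\chi(y)$ symmetrically.
\end{itemize}
What remains is a Boolean combination of $\top$ and $\bot$. Abandon the run if it is false. A structure satisfies $\psi$ just when it has an expansion satisfying the conditions recorded in some remaining run.

The recorded dependencies form $K$. The conditions equivalent to universal closures of local formulas, with the conjuncts for the key predicates, form $\forall x\,\theta$. The others are ground literals, sentences $\exists x\,\eta$ with $\eta$ quantifier-free, and negated dependencies. Their conjunction can be written as an existential first-order sentence $\xi$ of polynomial size: for a negated dependency, quantify over all elements of the four paths witnessing its failure. Now $\xi$ holds in a structure just when it holds in some non-empty substructure consisting of the constants and at most as many further elements as $\xi$ has variables. Guess this substructure $\Delta$, naming the further elements by new constants. Check $\Delta\models\xi$ by brute force, and if it holds, output $\forall x\,\theta\wedge\Delta\wedge K$.
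\end{proof}

\subsection{Graphs of structures}
Two distinct elements of a structure $\gA$ are \emph{neighbours} if some binary predicate relates them, in either order. Let $\Delta$ be a complete database. A \emph{copy} of $\Delta$ is a subset of $\gA$ that induces a structure isomorphic to $\Delta$, constants being ignored. We call $\gA$ \emph{$\ell$-acyclic over} $\Delta$ if it has a collection of copies of $\Delta$, called \emph{blocks}, with the following property. Join two distinct elements by an edge if they are neighbours or lie in a common block; then every cycle of length at most $\ell$ lies within a block.

In such a structure, two elements are \emph{close} if they are equal or joined by an edge. A \emph{walk} of length $k$ is a sequence $a_0,\dots,a_k$ whose consecutive terms are close.

\begin{lem}
\label{lem:separate}
Let $\gA$ be $\ell$-acyclic over $\Delta$. Suppose that $a\ne a'$, that both are close to $b$, and that no block contains all of $a,b,a'$. Then every walk from $a$ to $a'$ of length at most $\ell-2$ visits $b$.
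\end{lem}

\begin{proof}
A walk that avoids $b$ contains a path from $a$ to $a'$ that avoids $b$. Adding $b$ gives a cycle through $a,b,a'$ of length at most $\ell$, and this cycle would lie within a block.
\end{proof}

\subsection{Critical violations}
We use words whose letters are key predicates $f$ and their formal inverses $f^{-1}$. The inverse of a word is obtained by reversing it and inverting each letter. For a word $w$ of length $k$, a \emph{$w$-walk} is a sequence $a_0,\dots,a_k$ in which $f(a_{i-1},a_i)$ holds if the $i$th letter is $f$, and $f(a_i,a_{i-1})$ holds if it is $f^{-1}$. Each factorization $\baf=\baf_1 f\baf_2$ determines a \emph{critical pair} $(f,w)$ of $\Pfd[\baf,\bag]$, where
\[
w=\baf_1^{-1}\,\bag\,\bag^{-1}\baf_1 .
\]

\begin{lem}
\label{lem:critical}
Suppose that the key predicates denote total functions. A dependency fails if and only if, for one of its critical pairs $(f,w)$, there are elements $a\ne a'$ and $b$ with $f(a,b)$, $f(a',b)$ and a $w$-walk from $a$ to $a'$.
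\end{lem}

\begin{proof}
Let $e\ne e'$ violate $\Pfd[\baf,\bag]$, and let $\baf_1$ be the longest prefix of $\baf$ with $\baf_1(e)\ne\baf_1(e')$. This prefix is proper; let $f$ be the next letter. Then $a=\baf_1(e)$ and $a'=\baf_1(e')$ are distinct and have the same $f$-value. A $w$-walk runs from $a$ back to $e$, forward to $\bag(e)=\bag(e')$, back to $e'$ and forward to $a'$.

Conversely, a $w$-walk from $a$ to $a'$ supplies $e,e'$ with $\baf_1(e)=a$, $\baf_1(e')=a'$ and $\bag(e)=\bag(e')$. From $a\ne a'$ we get $e\ne e'$, and from $f(a)=f(a')$ we get $\baf(e)=\baf(e')$.
\end{proof}

\section{Encoding dependencies by local formulas}
\label{sec:encoding}

Fix a standard sentence $\forall x\,\theta\wedge\Delta\wedge K$. Critical pairs will be those of the dependencies in $K$, and a \emph{subword} will be a contiguous part of the word $w$ in some critical pair $(f,w)$. Choose $\ell\ge2$ so that all subwords have length at most $\ell-2$.

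For each subword $u$ of length at least $2$, take a new binary predicate $R_u$. Let $R_\epsilon(x,y)$, $R_f(x,y)$ and $R_{f^{-1}}(x,y)$ stand for $x=y$, $f(x,y)$ and $f(y,x)$, respectively. We think of $R_u(x,y)$ as saying that there is a $u$-walk from $x$ to $y$. Consider the following polynomially many rules:
\begin{align}
R_u(x,y)\wedge R_v(y,z)&\to R_{uv}(x,z) && \text{($uv$ a subword)},\label{eq:comp}\\
f(x,y)\wedge f(z,y)\wedge R_w(x,z)&\to x=z && \text{($(f,w)$ critical)},\label{eq:key}\\
f(x,y)\wedge f(z,y)\wedge R_u(x,y)\wedge R_v(y,z)&\to x=z && \text{($(f,uv)$ critical)}.\label{eq:split}
\end{align}
Call an expansion $\Delta'$ of the finite structure $\Delta$ to the predicates $R_u$ \emph{admissible} if all triples of its elements satisfy \eqref{eq:comp} and~\eqref{eq:key}.

Outside the database we impose only what local formulas can express. Let $\theta_K$ be the conjunction of the formulas
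\begin{gather*}
\forall y\,\big(R_v(x,y)\to(R_u(x,x)\to R_{uv}(x,y))\big),\\
\forall y\,\big(R_u(x,y)\to(R_v(y,y)\to R_{uv}(x,y))\big),\\
\forall y\,\big(R_u(x,y)\to(R_v(y,x)\to R_{uv}(x,x))\big),
\end{gather*}
for all subwords $uv$, and of the formulas
\begin{multline*}
\exists y\,\big(f(y,x)\wedge R_u(y,x)\big)\wedge\exists y\,\big(f(y,x)\wedge R_v(x,y)\big)\\
\to\ \exists_{\le1}y\,\big(f(y,x)\wedge(R_u(y,x)\vee R_v(x,y))\big),
\end{multline*}
for all critical pairs $(f,uv)$. Universally closed, the first group says that \eqref{eq:comp} holds whenever two of $x,y,z$ coincide. The second says that \eqref{eq:split} always holds. Indeed, given two non-empty sets, every member of one equals every member of the other just when their union is a singleton.

\begin{lem}
\label{lem:complete}
Every model of $\forall x\,\theta\wedge\Delta\wedge K$ expands to a model of $\forall x(\theta\wedge\theta_K)\wedge\Delta'$ for some admissible $\Delta'$.
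\end{lem}

\begin{proof}
Give each $R_u$ its intended meaning. Then all triples satisfy \eqref{eq:comp}. They satisfy \eqref{eq:key} by Lemma~\ref{lem:critical}, and hence also \eqref{eq:split}. Let $\Delta'$ be the substructure on the constants.
\end{proof}

\begin{lem}
\label{lem:sound}
If $\Delta'$ is admissible, then every model of $\forall x(\theta\wedge\theta_K)\wedge\Delta'$ that is $\ell$-acyclic over $\Delta'$ satisfies $K$.
\end{lem}

\begin{proof}
Call a triple \emph{small} if it has a repeated element or lies within a block. Rule~\eqref{eq:comp} holds for all small triples, by $\theta_K$ and admissibility. We claim:
\begin{quote}
if $u$ is a subword and $a_0,\dots,a_k$ is a $u$-walk whose ends are close, then $R_u(a_0,a_k)$ holds.
\end{quote}
We use induction on $k$. For $k\le1$ this is the definition of $R_u$. For $k\ge2$, we first find $i$ with $0<i<k$ such that $(a_0,a_i,a_k)$ is small and its members are pairwise close. Note that $a_0$ is close to both $a_1$ and $a_k$. So if $(a_0,a_1,a_k)$ is small, we may take $i=1$. If it is not, Lemma~\ref{lem:separate} shows that the walk $a_1,\dots,a_k$ visits $a_0$. We then take $i$ with $a_i=a_0$; here $i<k$, since $a_k\ne a_0$. Now write $u=u'u''$ with $|u'|=i$. Induction gives $R_{u'}(a_0,a_i)$ and $R_{u''}(a_i,a_k)$, and \eqref{eq:comp} proves the claim.

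Suppose that $K$ fails, and take $(f,w)$ and $a,b,a'$ as in Lemma~\ref{lem:critical}. If $a,b,a'$ lie within a block, the claim gives $R_w(a,a')$, contradicting \eqref{eq:key} in that block. Otherwise the $w$-walk from $a$ to $a'$ visits $b$, by Lemma~\ref{lem:separate}. Splitting it there, we obtain $w=uv$ and, by the claim, $R_u(a,b)$ and $R_v(b,a')$. This contradicts~\eqref{eq:split}.
\end{proof}

\section{Obtaining a model from a family of stars}
\label{sec:models}

In this section and the next, $\theta$ is any local formula and $\Delta$ is any complete database, with set of constants $D$. For each $c\in D$ we add a new unary predicate $p_c$, and extend $\Delta$ so that $p_c$ holds of $c$ and of no other constant.

A \emph{$1$-type} is a maximal consistent set of literals in the variable $x$, without equality or constants. A \emph{$2$-type} is defined likewise for $x,y$, and describes an ordered pair of distinct elements. We identify types with their conjunctions. Exchanging the variables of a $2$-type $\tau$ gives $\tau^{-1}$. We call $\tau$ \emph{vacuous} if it contains no guard. Let $\pi_c$ be the $1$-type of $c$ in $\Delta$, and $\tau_{cd}$ the $2$-type of $(c,d)$ for $c\ne d$. The predicates $p_c$ make the $\pi_c$ pairwise distinct, and likewise the $\tau_{cd}$. The formula
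\[
\theta^+\ :=\ \theta\ \wedge\bigwedge_{c,\,d\text{ neighbours in }\Delta}\big(p_c(x)\to\exists y\,\tau_{cd}(x,y)\big)
\]
is local, since each $\tau_{cd}$ occurring in it contains a guard.

List the quantified subformulas of $\theta^+$ as $\exists_{\bowtie_i C_i}\,y\,\beta_i(x,y)$ for $1\le i\le m$, and let $M$ be the least positive integer exceeding every $C_i$. For a $1$-type $\pi$, let $\bn(\pi)\in\{0,1\}^m$ indicate which of the formulas $\beta_i(x,x)$ it makes true. For a $2$-type $\tau$, let $\bn(\tau)\in\{0,1\}^m$ indicate which of the $\beta_i(x,y)$ it makes true when $x\ne y$.

A \emph{star} is a finite word $\pi\tau_1\cdots\tau_k$ ($k\ge0$), where $\pi$ is a $1$-type, the \emph{centre}, and the $\tau_j$ are non-vacuous $2$-types that include $\pi$. Its \emph{count} is the vector $\bn(\pi)+\sum_j\bn(\tau_j)$ with each entry capped at $M$. An element $a$ \emph{has} this star if its $1$-type is $\pi$ and $\tau_1,\dots,\tau_k$ list the $2$-types from $a$ to its neighbours. Since $\beta_i$ is guarded, the $i$th entry of the count is then the number of $b$ with $\beta_i(a,b)$, capped at $M$.

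Call a pair $(\pi,\bn)$ \emph{good} if $\theta^+$ evaluates to true when its atoms in $x$ are read from $\pi$ and its $i$th quantified subformula is read as $\bn_i\bowtie_i C_i$. A star is \emph{good} if its centre and count form a good pair. Thus an element with a given star satisfies $\theta^+$ just when that star is good. A \emph{balanced family} is a family $(S_i)_{i\in I}$ of good stars, with repetitions allowed, such that
\begin{enumerate}
\item[(F1)] every $\pi_c$ is the centre of some member;
\item[(F2)] every $2$-type $\tau$ has as many occurrences in the family as $\tau^{-1}$.
\end{enumerate}

\begin{lem}
\label{lem:cut}
If $\forall x\,\theta\wedge\Delta$ has a (finite) model, then there is a (finite) balanced family.
\end{lem}

\begin{proof}
Interpret each $p_c$ as $\{c\}$. The model then satisfies $\forall x\,\theta^+$ and realizes every $\pi_c$. If it is finite, take one star for each element. Reversing ordered pairs of neighbours proves (F2).

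If it is infinite, list the $2$-types from each element to its neighbours, keeping at most $M$ occurrences of each. This does not change the capped numbers of witnesses, so it gives a good star. Take $\aleph_0$ copies of each of the finitely many stars so obtained. A non-vacuous $\tau$ now occurs $\aleph_0$ times if it is realized in the model, and never otherwise. Since $\tau$ is realized just when $\tau^{-1}$ is, (F2) holds.
\end{proof}

For the converse we need the residual finiteness of free groups. We recall the classical proof.

\begin{lem}
\label{lem:group}
Let $H$ be a set partitioned into pairs $\{h,h^*\}$, where $h^{**}=h$, and let $\ell\ge1$. There is a group $G$, finite if $H$ is, with elements $s_h$ $(h\in H)$ such that $s_{h^*}=s_h^{-1}$ and the following holds. If $s_{h_1}\cdots s_{h_k}=1$ and $1\le k\le\ell$, then $h_{j+1}=h_j^*$ for some $j<k$.
\end{lem}

\begin{proof}
Let $F$ be the free group with one generator $h$ from each pair, and identify $h^*$ with $h^{-1}$. If $H$ is infinite, take $G=F$ and $s_h=h$. Otherwise let $W$ be the finite set of elements of $F$ of length at most $\ell$, and let $G$ be its symmetric group, acting on the right. Right multiplication by a generator $h$ is a partial injection of $W$. Extend it to a permutation $s_h$. Then $s_{h^*}:=s_h^{-1}$ extends right multiplication by $h^*$. For a reduced word $h_1\cdots h_k$ with $1\le k\le\ell$, the permutation $s_{h_1}\cdots s_{h_k}$ sends $1\in W$ to $h_1\cdots h_k\ne1$.
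\end{proof}

\begin{lem}
\label{lem:glue}
If there is a (finite) balanced family, then for every $\ell\ge2$ the sentence $\forall x\,\theta\wedge\Delta$ has a (finite) model that is $\ell$-acyclic over $\Delta$.
\end{lem}

\begin{proof}
Take two copies of the family, so that each $2$-type occurs an even or infinite number of times, and call the result $(S_i)_{i\in I}$. By (F1), and since the $\pi_c$ are distinct, we may assume that $D\subseteq I$ and that $S_c$ has centre $\pi_c$.

\smallskip\noindent\textbf{Step 1} (Pairing).
A \emph{slot} is an occurrence of a $2$-type in one of the $S_i$. Let $c,d$ be neighbours in $\Delta$. The star $S_c$ is good, its centre contains $p_c(x)$, and $\tau_{cd}(x,x)$ is contradictory. Hence $S_c$ has a slot of type $\tau_{cd}$. \emph{Reserve} one such slot for each ordered pair $(c,d)$ of neighbours. The reserved slots have distinct types, and fall into pairs with the mutually inverse types $\tau_{cd}$, $\tau_{dc}$. By (F2), the set $H$ of unreserved slots can therefore also be partitioned into pairs $\{h,h^*\}$ of mutually inverse types. (The doubling takes care of the types with $\tau=\tau^{-1}$.) Take $G$ and the $s_h$ from Lemma~\ref{lem:group}.

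\smallskip\noindent\textbf{Step 2} (The graph).
We define a multigraph on $I\times G$. The blocks are the sets $D\times\{t\}$ for $t\in G$, and any two distinct elements of a block are joined by one \emph{inner} edge. If $h\in H$ is a slot of $S_i$ and $h^*$ is a slot of $S_j$, then for each $t\in G$ one \emph{outer} edge leaves $(i,t)$ \emph{through} $h$ and arrives at $(j,ts_h)$. The edge leaving $(j,ts_h)$ through $h^*$ is this same edge, taken backwards.

We claim that a closed walk of length at most $\ell$ that repeats no edge uses only inner edges. Suppose not, and let $h_1,\dots,h_k$ be the slots through which it takes its outer edges, in order. Inner edges preserve the $G$-coordinate, so $s_{h_1}\cdots s_{h_k}=1$. Hence the walk takes an outer edge through some $h$, and its next outer edge through $h^*$. The first of these arrives at some $(j,t)$, where $h^*$ is a slot of $S_j$. The second leaves from an element with first coordinate $j$, because it uses $h^*$. That element has second coordinate $t$, because only inner edges intervene. So the two edges are the same, a contradiction.

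As $\ell\ge2$, there are thus no loops or parallel edges, and every cycle of length at most $\ell$ lies within a block.

\smallskip\noindent\textbf{Step 3} (The structure).
Give $(i,t)$ the centre of $S_i$ as its $1$-type. Give the inner edge from $(c,t)$ to $(d,t)$ the type $\tau_{cd}$, and an outer edge taken through $h$ the type of $h$. These $2$-types include the $1$-types of their endpoints, and the two directions of an edge receive inverse types. Give all other pairs vacuous types, and let each constant $c$ denote $(c,1)$.

Every block is a copy of $\Delta$, and $\Delta$ holds. By Step~2, the structure is $\ell$-acyclic over $\Delta$. Finally, $(i,t)$ has the star $S_i$: its outer edges account for the unreserved slots, and its non-vacuous inner edges for the reserved ones. Since $S_i$ is good, every element satisfies $\theta$. If $I$ is finite, so is $I\times G$.
\end{proof}

\begin{rem}
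After its first step, the proof of Lemma~\ref{lem:cut} uses only a model of the \GC-sentence $\forall x\,\theta^+\wedge\bigwedge_{c\in D}\exists x\,\pi_c(x)$. By Lemma~\ref{lem:glue}, this constant-free sentence is therefore (finitely) satisfiable just when $\forall x\,\theta\wedge\Delta$ is. This is the promised reduction to \GC. A reader content to quote the upper bounds of~\cite{Kaz04,PH07} may skip the next section.
\end{rem}

\section{Finding stars by linear programming}
\label{sec:lp}

We use two classical facts. Solvability over $\mathbb{Q}$ of a system of linear equations and inequalities with integer coefficients is decidable in polynomial time~\cite{Kha79}. A finite, strongly connected, directed multigraph with equal in-degree and out-degree at each vertex has a closed walk using every arc exactly once (an \emph{Euler tour}).

\begin{lem}
\label{lem:decide}
Given $\theta$ and $\Delta$, we can decide in exponential time whether a balanced family exists, and whether a finite one exists.
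\end{lem}

\begin{proof}
Form a directed multigraph whose vertices are a root $o$ and all pairs $(\pi,\bn)$, with $\pi$ a $1$-type and $\bn\in\{0,\dots,M\}^m$. Its arcs are:
\begin{itemize}
\item an arc labelled $\pi$ from $o$ to $(\pi,\bn(\pi))$;
\item for each non-vacuous $\tau\supseteq\pi$, an arc labelled $\tau$ from $(\pi,\bn)$ to $(\pi,\bn')$, where $\bn'$ is $\bn+\bn(\tau)$ with entries capped at $M$;
\item an unlabelled arc from $(\pi,\bn)$ to $o$, if $(\pi,\bn)$ is good.
\end{itemize}
This multigraph has exponential size, even though $M$ may be exponential. A \emph{round} is a directed walk from $o$ to $o$ that does not visit $o$ in between. Reading the labels gives a bijection between rounds and good stars.

A \emph{flow} on a set $X$ of arcs assigns a rational number $z_e\ge0$ to each $e\in X$, subject to two conditions. Inflow must equal outflow at every vertex; and for every $2$-type $\tau$, the total on arcs labelled $\tau$ must equal the total on arcs labelled $\tau^{-1}$.

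Start with the set $X$ of all arcs. For as long as possible, delete an arc $e$ from $X$ if
\begin{enumerate}
\item[(D1)] no round within $X$ uses $e$; or
\item[(D2)] $e$ is labelled with a $2$-type $\tau$, and no arc of $X$ is labelled $\tau^{-1}$; or
\item[(D3)] (in the finite case only) no flow on $X$ has $z_e\ge1$.
\end{enumerate}
Accept if the arcs labelled $\pi_c$ all survive. Test (D1) is a reachability problem and (D3) is a linear program, so the whole procedure is polynomial in the size of the multigraph.

Suppose that a (finite) balanced family exists. Then no arc used by the rounds of its members is ever deleted. For (D1) this is immediate, and for (D2) it follows from (F2). For (D3), the numbers of times that the arcs are used form a flow. By (F1), the procedure accepts.

Suppose conversely that the procedure accepts, with final set $X$. In the unrestricted case, choose a round within $X$ through each arc of $X$, and take $\aleph_0$ copies of each. A $2$-type occurs $\aleph_0$ times if it labels an arc of $X$, and never otherwise. Since (D2) no longer applies, this family is balanced.

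In the finite case, choose for each $e\in X$ a flow with $z_e\ge1$. Add these flows and clear denominators, obtaining a flow $z$ whose values are positive integers. Replace each $e\in X$ by $z_e$ parallel arcs, and discard isolated vertices. The result is strongly connected, since (D1) no longer applies, and so has an Euler tour. Cutting the tour at its visits to $o$ gives a finite family of rounds. This family satisfies (F1) because it uses every arc of $X$, and (F2) because $z$ is a flow.
\end{proof}

\section{The main theorem}
\label{sec:main}

\begin{thm}[Kourtis and Pratt-Hartmann]
\label{thm:main}
Satisfiability and finite satisfiability for \GCDK\ are \dexp-complete.
\end{thm}

\begin{proof}
Given $\psi$, run through the standard sentences $\forall x\,\theta\wedge\Delta\wedge K$ of Lemma~\ref{lem:standard} and, for each, through all admissible expansions $\Delta'$ of $\Delta$. Use Lemma~\ref{lem:decide} to test whether $\theta\wedge\theta_K$ and $\Delta'$ have a (finite) balanced family, and accept if some test succeeds. There are exponentially many tests, each on an input of polynomial size, so this takes exponential time.

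If $\psi$ is (finitely) satisfiable, some test succeeds, by Lemmas~\ref{lem:standard}, \ref{lem:complete} and~\ref{lem:cut}. Conversely, suppose that a test succeeds, and take $\ell$ as in Section~\ref{sec:encoding}. Lemma~\ref{lem:glue} gives a (finite) model of $\forall x(\theta\wedge\theta_K)\wedge\Delta'$ that is $\ell$-acyclic over $\Delta'$. This model satisfies $K$ by Lemma~\ref{lem:sound}, so $\psi$ is (finitely) satisfiable by Lemma~\ref{lem:standard}.

The lower bounds are inherited from \GC, for which both problems are known to be \dexp-hard: it contains the description logic $\mathcal{ALC}$ with general concept inclusions (see~\cite[Section~1]{PH07}).
\end{proof}

The irreflexivity of key predicates played no part in the argument. The theorem therefore also holds when they denote arbitrary total functions: just omit the conjuncts $\neg f(x,x)$ from standard sentences.

\begin{thebibliography}{SSMH04}

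\bibitem[ABN98]{ABN98}
H.~Andr\'eka, J.~van Benthem and I.~N\'emeti.
Modal languages and bounded fragments of predicate logic.
\emph{Journal of Philosophical Logic}, 27(3):217--274, 1998.

\bibitem[BLT25]{BLT25}
M.~Benedikt, C.-H.~Lu and T.~Tan.
Analysis of logics with arithmetic.
arXiv:2508.03574, 2025.

\bibitem[BO\v{S}15]{BOS15}
M.~Bienvenu, M.~Ortiz and M.~\v{S}imkus.
Regular path queries in lightweight description logics: complexity and algorithms.
\emph{Journal of Artificial Intelligence Research}, 53:315--374, 2015.

\bibitem[Cal96]{Cal96}
D.~Calvanese.
\emph{Unrestricted and Finite Model Reasoning in Class-Based Representation Formalisms}.
PhD thesis, Universit\`a di Roma ``La Sapienza'', 1996.

\bibitem[CDL$^+$08]{CDL08}
D.~Calvanese, G.~De~Giacomo, D.~Lembo, M.~Lenzerini and R.~Rosati.
Path-based identification constraints in description logics.
In \emph{Proc.\ KR 2008}, pages 231--241, 2008.

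\bibitem[Kaz04]{Kaz04}
Y.~Kazakov.
A polynomial translation from the two-variable guarded fragment with number restrictions to the guarded fragment.
In \emph{Proc.\ JELIA 2004}, pages 372--384, 2004.

\bibitem[Kha79]{Kha79}
L.~G.~Khachiyan.
A polynomial algorithm in linear programming.
\emph{Soviet Mathematics Doklady}, 20:191--194, 1979.

\bibitem[Kou17]{Kou17}
G.~Kourtis.
\emph{Path-Functional Dependencies and the Two-Variable Guarded Fragment with Counting}.
PhD thesis, University of Manchester, 2017.

\bibitem[KPH17]{KPH17}
G.~Kourtis and I.~Pratt-Hartmann.
Adding path-functional dependencies to the guarded two-variable fragment with counting.
\emph{Logical Methods in Computer Science}, 13(4:4), 2017. arXiv:1611.08738.

\bibitem[KS88]{KS88}
S.~R.~Kosaraju and G.~F.~Sullivan.
Detecting cycles in dynamic graphs in polynomial time.
In \emph{Proc.\ STOC 1988}, pages 398--406, 1988.

\bibitem[LST05]{LST05}
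C.~Lutz, U.~Sattler and L.~Tendera.
The complexity of finite model reasoning in description logics.
\emph{Information and Computation}, 199:132--171, 2005.

\bibitem[LT24]{LT24}
C.-H.~Lu and T.~Tan.
On two-variable guarded fragment logic with expressive local Presburger constraints.
\emph{Logical Methods in Computer Science}, 20(3:16), 2024.

\bibitem[Ott04]{Ott04}
M.~Otto.
Modal and guarded characterisation theorems over finite transition systems.
\emph{Annals of Pure and Applied Logic}, 130:173--205, 2004.

\bibitem[PH07]{PH07}
I.~Pratt-Hartmann.
Complexity of the guarded two-variable fragment with counting quantifiers.
\emph{Journal of Logic and Computation}, 17(1):133--155, 2007.

\bibitem[PH09]{PH09}
I.~Pratt-Hartmann.
Data-complexity of the two-variable fragment with counting quantifiers.
\emph{Information and Computation}, 207(8):867--888, 2009.

\bibitem[SSMH04]{SSMH04}
H.~Seidl, T.~Schwentick, A.~Muscholl and P.~Habermehl.
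Counting in trees for free.
In \emph{Proc.\ ICALP 2004}, pages 1136--1149, 2004.

\bibitem[TW08]{TW08}
D.~Toman and G.~E.~Weddell.
On keys and functional dependencies as first-class citizens in description logics.
\emph{Journal of Automated Reasoning}, 40:117--132, 2008.

\bibitem[Wed89]{Wed89}
G.~E.~Weddell.
A theory of functional dependencies for object-oriented data models.
In \emph{Proc.\ DOOD 1989}, pages 165--184, 1989.

\end{thebibliography}

\end{document}
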